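\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Long-time analysis of any number of jamming run-and-tumble particles: optimal continuum limit and exact mixing asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ run-and-tumble particles on a ring of length $\ell$ that block each other at contact. Their velocities are driven by an arbitrary irreducible finite Markov chain. Guillin, Hahn and Michel obtained the continuum limit of the lattice model and the order of the mixing time for two particles and two particular tumbling mechanisms. We extend their theorem to every $N$ and every mechanism, and we sharpen it. The lattice model with spacing $h$ stays within mean distance $O(\sqrt h)$ of a piecewise deterministic Markov process, uniformly in time. The Wasserstein distance between the invariant measures is of order exactly $\sqrt h$. The mixing time is of order $(1+\ell^2)\log(1/\epsilon)$, and we find its exact asymptotics as $\ell\to\infty$ by proving convergence in total variation to Brownian particles with asymmetric collisions. For symmetric mechanisms the limit has a cutoff as $N\to\infty$. For two particles we determine the mixing time up to absolute constants, simultaneously for all mechanisms and all ring lengths.
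\end{abstract}

\noindent{\bf Keywords:} run-and-tumble particles, jamming, piecewise deterministic Markov processes, reflected Brownian motion, mixing time.

\section{Introduction, models and main results}

\subsection{Introduction}

Run-and-tumble particles move along straight lines and change velocity at random times. If they cannot overlap, two particles that run into each other stay stuck until one of them tumbles. This jamming is one of the simplest microscopic causes of clustering in active matter. Slowman, Evans and Blythe computed the invariant measure of a pair on a periodic lattice, for instantaneous tumbles \cite{SEB16} and for tumbles of finite duration \cite{SEB17}. Hahn, Guillin and Michel described a pair with general tumbling directly in continuous space, as a piecewise deterministic Markov process (PDMP) \cite{HGM23}. They later found the invariant measure of three particles with instantaneous tumbles \cite{HGM25}. No formula is known for more particles.

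Our starting point is the main theorem of Guillin, Hahn and Michel \cite{GHM}. It concerns two particles and the two mechanisms of \cite{SEB16,SEB17}. It shows that the lattice process converges to the PDMP and that the invariant measures converge, the latter without a rate. It also gives the mixing time up to constants depending on the precision. The proof of the continuum limit uses an explicit map from a random walk on $\Z$ that is specific to these mechanisms, and the general case is conjectured in \cite[Remark 2]{GHM}. Other results on relaxation also deal with pairs. They include the spectrum of the lattice model \cite{MBE19} and the $L^2$ relaxation time \cite{EGHLM}, both for instantaneous tumbles, and convergence rates under an attractive potential \cite{Hahn25}.

This paper treats any number of particles and any finite tumbling mechanism, and needs no formula for the invariant measure. Several of the results are new already for the two processes of \cite{GHM}: the rate for the invariant measures, the bound that is uniform in time, and the exact constant in the mixing time.

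From \cite{GHM} we take the idea of driving two systems with the same velocities and waiting for a jam to merge them. For the continuum limit we combine it with a comparison principle. For the mixing of three or more particles we use a different route, namely a diffusive limit in total variation. The limit is a periodic version of the Brownian particles with asymmetric collisions of Karatzas, Pal and Shkolnikov \cite{KPS16}, who obtained them from lattice jump processes. We control it with a theorem of Williams \cite{Wil87}.

\subsection{Models and main results}

A \emph{tumbling mechanism} consists of a finite set $S$, an irreducible rate matrix $Q$ on $S$, and a non-constant velocity function $v:S\to\R$. Let $\mu$ be the invariant law of $Q$ and $q(s)$ the jump rate from $s$. Put $\bar q=\max q$, $\bar v=\max|v|$ and $m=\mu(v)$. The diffusivity of a free particle is
\[
D=\mu\big((v-m)\varphi\big)>0,\qquad\text{where }-Q\varphi=v-m .
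\]
The mechanism is \emph{symmetric} if some involution of $S$ preserves $Q$ and changes the sign of $v$. The two mechanisms of \cite{GHM} are symmetric and have $v(s)=s$.
\begin{itemize}
\item \emph{Instantaneous tumbles}: $S=\{\pm1\}$, with flips at rate $\omega$. Here $1/D=2\omega$.
\item \emph{Finite tumbles}: $S=\{-1,0,1\}$, with jumps $\pm1\to0$ at rate $\alpha$ and $0\to\pm1$ at rate $\beta/2$ each. Here $1/D=\alpha^2(1/\alpha+1/\beta)$.
\end{itemize}

The internal states $\sigma=(\sigma_1,\dots,\sigma_N)$ of the particles are independent chains with rate matrix $Q$. We extend them $N$-periodically and lift the positions to
\[
\Omega_\ell=\{x\in\R^{\Z}: x_i\le x_{i+1},\ x_{i+N}=x_i+\ell\}.
\]
The gaps $g_i=x_{i+1}-x_i$ form a point of the simplex $\Delta_\ell=\{g\in\R_+^N:\sum g_i=\ell\}$. If $x,x'$ have gaps $g,g'$, we set
\[
\|g-g'\|=\max_i(x_i-x_i')-\min_i(x_i-x_i').
\]
This is a metric on $\Delta_\ell$. It is at most $\ell$ and at least $\max_i|g_i-g_i'|$, and it equals $|g_1-g_1'|$ when $N=2$.

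\subsubsection{Discrete process}

\begin{definition}[Discrete process]
Let $h=\ell/M$ with $M\ge1$ an integer. The positions $\xi$ lie in $\Omega_\ell\cap(h\Z)^\Z$. At rate $|v(\sigma_i)|/h$, particle $i$ attempts a jump of length $h$ in the direction of $v(\sigma_i)$. The attempt is refused if it would leave $\Omega_\ell$. The discrete process is $(g^h,\sigma)$, where $g^h$ is the gap vector of $\xi$.
\end{definition}

This is exclusion on a ring of $M+N$ sites, with only the empty sites counted in distances. For $N=2$ and $M=L-1$ it is the rescaled lattice process of \cite{GHM}.

\subsubsection{Continuous process}

A particle can be slowed down by those it touches, but it does not push them. Given positions $x\in\Omega_\ell$ and $N$-periodic free velocities $w$, the actual velocities are
\begin{equation}\label{eq:u}
u_i(x,w)=\min\{w_j^+: j\ge i,\ x_j=x_i\}-\min\{w_j^-: j\le i,\ x_j=x_i\},
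\end{equation}
where $w^\pm=\max(\pm w,0)$.

\begin{definition}[Continuous process]
Let $x(t)$ be the continuous path with right derivative $u(x(t),w(t))$, where $w_i(t)=v(\sigma_i(t))$. The continuous process is $(g,\sigma)$, where $g$ is the gap vector of $x$.
\end{definition}

As in \cite{GHM}, we write CITP and CFTP for the continuous process with instantaneous and finite tumbles, now with any $N$. Let $P_t$ be the semigroup of the continuous process and $\Pi$ its invariant law. Set
\[
d(t)=\sup_z\tv{P_t(z,\cdot)-\Pi},\qquad \tmix(\epsilon)=\inf\{t:d(t)\le\epsilon\}.
\]

\subsubsection{Main results}

The diffusive limit is the following system on $\Omega_1$, with a parameter $p\in[0,1]$:
\begin{equation}\label{eq:X}
X_i(t)=X_i(0)+B_i(t)-p\Lambda_i(t)+(1-p)\Lambda_{i-1}(t).
\end{equation}
Here $B_1,\dots,B_N$ are independent Brownian motions of variance $2t$. The process $\Lambda_i$ is continuous, nondecreasing and grows only when $X_i=X_{i+1}$, and both families are $N$-periodic in $i$. Let $K_t$ be the semigroup of the gaps of $X$ and $U$ the uniform law on $\Delta_1$. Put
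\[
d_{N,p}(t)=\sup_g\tv{K_t(g,\cdot)-U},\qquad \tau_{N,p}(\epsilon)=\inf\{t:d_{N,p}(t)\le\epsilon\}.
\]
Each mechanism determines a value of $p$, defined in Lemma~\ref{lem:split}. It is the share of a collision borne by the left particle, and it equals $1/2$ for symmetric mechanisms. Finally, $W_1$ denotes the Wasserstein distance for the cost $\|g-g'\|+1_{\{\sigma\ne\sigma'\}}$.

\begin{thm}\label{thm:main}
Let $N\ge2$ and let the tumbling mechanism be arbitrary. In {\rm(1)} and {\rm(2)} the constants $c,C>0$ depend on $N$, $\ell$ and the mechanism.
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item If $\|g^h(0)-g(0)\|\le h$, the two processes can be built from the same internal states so that
\[
\E\sup_{t\le T}\|g^h(t)-g(t)\|\le C(1+T)\sqrt h\quad\text{for all }T,\qquad
\sup_{t\ge0}\E\|g^h(t)-g(t)\|\le C\sqrt h .
\]
\item Both processes are exponentially ergodic. For small $h$ their invariant laws satisfy
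\[
c\sqrt h\le W_1(\Pi_h,\Pi)\le C\sqrt h .
\]
\item $\Pi$ gives positive mass to each vertex of $\Delta_\ell$, that is, to each way of gathering all particles in one cluster.
\item
\begin{enumerate}[label={\normalfont(\alph*)}]
\item There are $c,C>0$, depending only on $N$ and the mechanism, such that for all $\ell>0$ and $\epsilon\le1/4$,
\[
c\,(1+\ell^2)\log(1/\epsilon)\le\tmix(\epsilon)\le C\,(1+\ell^2)\log(1/\epsilon).
\]
\item For the CITP and the CFTP the constants depend only on $N$, once $1+\ell^2$ is replaced by $\frac1\omega(1+\omega^2\ell^2)$ and $(\frac1\alpha+\frac1\beta)(1+\alpha^2\ell^2)$ respectively.
\item For every $\epsilon\in(0,1)$,
\[
\tmix(\epsilon)\sim\tau_{N,p}(\epsilon)\,\ell^2/D\qquad\text{as }\ell\to\infty .
\]
For the CITP this holds as $\omega\ell\to\infty$. For the CFTP it holds as $\alpha\ell\to\infty$, uniformly in $\beta$.
\item For every $\epsilon\in(0,1)$, $\tau_{N,1/2}(\epsilon)\sim\log N/(8\pi^2)$ as $N\to\infty$. For all $p$,
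\[
d_{2,p}(t)=\int_0^1\Big|\sum_{k\ge1}e^{-2\pi^2k^2t}\cos(k\pi y)\Big|\,dy .
\]
\end{enumerate}
\item Let $N=2$. Let $t_\sigma$ be the $1/4$-mixing time of $(\sigma_1,\sigma_2)$. Let $\bar\theta$ be the mean time, for stationary $\sigma$, until the range of $I(t)=\int_0^t(v(\sigma_2)-v(\sigma_1))\,ds$ reaches length $\ell$. For every mechanism and every $\ell$,
\[
10^{-5}(t_\sigma+\bar\theta)\le\tmix(1/4)\le8\,(t_\sigma+\bar\theta).
\]
\end{enumerate}
\end{thm}

For $\epsilon\in(1/4,1)$, the bounds (4a) and (4b) hold with constants that also depend on $\epsilon$. Point (1) proves the conjecture of \cite[Remark 2]{GHM}; see also Remark~\ref{rem:general}. The lower bound in (2) shows that the exponent $1/2$ is optimal for every mechanism. Point (5) says that the coupling of \cite{GHM} is optimal for a pair up to an absolute constant, whatever the mechanism. The cutoff in (4d) is the analogue of Lacoin's result for symmetric exclusion on the circle \cite{Lac16}. We also prove that the rescaled gaps become uniform on the simplex under $\Pi$ as $\ell\to\infty$, as was expected in \cite{HGM25}.

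The limit $N\to\infty$ in (4d) is taken after $\ell\to\infty$. We do not determine the mixing time when $N$ and $\ell$ grow together, and the dependence on $N$ of the constants in (4a) and (4b) is not explicit.

\subsubsection{Plan of the paper}

Section~\ref{sec:construction} constructs the continuous process and proves ergodicity and point (3). Section~\ref{sec:limit} proves points (1) and (2). Section~\ref{sec:mixing} deals with mixing times. The appendix contains the computations for the system \eqref{eq:X}.

\section{Construction of the continuous-space process}\label{sec:construction}

\subsection{Deterministic flow}

In this subsection the free velocities $w$ are constant.

\begin{lem}\label{lem:flow}
From each point of $\Omega_\ell$ there is a continuous path in $\Omega_\ell$ with right derivative $u(x(t),w)$ that consists of at most $N^2+1$ affine pieces.
\end{lem}

\begin{proof}
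The two minima in \eqref{eq:u} are $u_i^+$ and $u_i^-$. They are determined by the rules
\begin{align}
u_i^+&=\min(w_i^+,u_{i+1}^+),& u_{i+1}^-&=\min(w_{i+1}^-,u_i^-)&&\text{if }g_i=0,\label{eq:contact}\\
u_i^+&=w_i^+,& u_{i+1}^-&=w_{i+1}^-&&\text{if }g_i>0.\label{eq:free}
\end{align}
At a contact, \eqref{eq:contact} gives $u_i\le u_{i+1}$, so $x+tu\in\Omega_\ell$ for small $t$. If $u_i<u_{i+1}$ at a contact, then the equalities in \eqref{eq:free} hold as well, so opening this contact does not change $u$. Hence $u$ is constant until a positive gap closes. A new contact raises none of the speeds $|u_j|$ and lowers at least one. Each speed lies in $\{0,|w_1|,\dots,|w_N|\}$, so this happens at most $N^2$ times.
\end{proof}

\begin{lem}[Comparison]\label{lem:comp}
If $x$ and $y$ are two such paths, then $\max_i(x_i-y_i)$ is nonincreasing.
\end{lem}

\begin{proof}
Let $i$ attain the maximum at some time. If $j\ge i$ and $y_j=y_i$, then $x_j\le x_i$ by maximality, so $x_j=x_i$. Hence $u_i^+(x,w)\le u_i^+(y,w)$. Likewise, $j\le i$ and $x_j=x_i$ force $y_j=y_i$, so $u_i^-(x,w)\ge u_i^-(y,w)$. The right derivative of the maximum is therefore nonpositive.
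\end{proof}

The flow is thus unique, and following it between the jumps of $\sigma$ defines a PDMP. For two copies with the same internal states, neither $\max_i|x_i-y_i|$ nor the distance between the gap vectors increases. By \eqref{eq:free},
\begin{equation}\label{eq:push}
u_i\ge w_i\ \text{ if }g_i>0,\qquad u_i\le w_i\ \text{ if }g_{i-1}>0 .
\end{equation}
If particles $i$ and $i+1$ touch each other and no other particle, they move freely when $w_i\le w_{i+1}$. Otherwise both have velocity $w_{i+1}^+-w_i^-$. So for $N=2$ we recover the process of \cite{GHM}.

\subsection{Ergodicity}

Both models are invariant under the reflection $x_i\mapsto-x_{-i}$, $v\mapsto-v$. We may therefore assume that $v(s_+)=\bar v$ for some state $s_+$. Choose $s_-$ with $v(s_-)<\bar v$, and put
\[
\sigma^*=(s_+,\dots,s_+,s_-),\qquad g^*=(0,\dots,0,\ell),\qquad T_0=1+\frac{\ell}{\bar v-v(s_-)^+}.
\]
Let $\mathcal E_k$ be the event that $\sigma=\sigma^*$ throughout $[kT_0+1,(k+1)T_0]$. Given the past at time $kT_0$, its probability is at least some $c_0>0$.

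\begin{prop}[Doeblin]\label{prop:doeblin}
On $\mathcal E_k$ one has $g((k+1)T_0)=g^*$, whatever $g(kT_0)$ is. Both processes are exponentially ergodic, and $\Pi$ has atoms at $(g^*,\sigma^*)$ and $(g^*,(s_+,\dots,s_+))$.
\end{prop}

\begin{proof}
While $\sigma=\sigma^*$ and $x_1<x_N$, we have $u_1=\bar v$ and $u_N\le v(s_-)^+$. So $x_N-x_1$ reaches $0$ within time $T_0-1$. After that, as long as the first $N-1$ particles stay in state $s_+$, all particles have velocity $v(\sigma_N)^+$ and the gaps stay at $g^*$.

Hence $P_{T_0}(z,\cdot)\ge c_0\delta_{(g^*,\sigma^*)}$ for all $z$. This gives a unique invariant law, the bound $d(kT_0)\le(1-c_0)^k$ and the first atom. The second atom is reached from the first by letting only particle $N$ tumble. The discrete process is a finite chain in which $(g^*,\sigma^*)$ can be reached from every state, so it is exponentially ergodic too.
\end{proof}

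By uniqueness, $\Pi$ is invariant under cyclic relabelling. This proves Theorem~\ref{thm:main}(3).

\section{From discrete to continuous space}\label{sec:limit}

\subsection{Convergence in law}

We drive $\xi$ and $x$ with the same $\sigma$. Let $A_i(t)$ be the sum of all the signed jumps attempted by particle $i$ up to time $t$. Given $\sigma$, the process $\mathcal M_i(t)=A_i(t)-\int_0^tv(\sigma_i)\,ds$ is a martingale whose bracket grows at rate at most $h\bar v$. Almost surely no two attempts are simultaneous.

\begin{prop}[Scaling limit]\label{prop:scaling}
For all $T>0$,
\[
\E\sup_{t\le T}\|g^h(t)-g(t)\|\le\|g^h(0)-g(0)\|+20N^{7/2}\sqrt{h\bar vT(1+N\bar qT)} .
\]
\end{prop}

The proof rests on a pathwise estimate.

\begin{lem}\label{lem:path}
Suppose that $\sigma$ is constant on $(a,b)$, and let $\eta=\max_i\sup_{a\le s\le t\le b}|\mathcal M_i(t)-\mathcal M_i(s)|$. Then for $t\in[a,b]$,
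\[
\|g^h(t)-g(t)\|\le\|g^h(a)-g(a)\|+5N^3\eta .
\]
\end{lem}

\begin{proof}
The distance never exceeds $\ell$, so we may assume $\eta<\ell/(2N^2)$. Cut each affine piece of $x$ into two halves. On each half some gap of $x$ stays at least $\ell/(2N)$, namely the largest gap at the adjacent end of the piece.

Put $e=\xi-x$. We show that $\max_ie_i$ increases by at most $N\eta$ on each half. By reflection, $\min_ie_i$ decreases by at most $N\eta$. The lemma follows, since there are at most $2(N^2+1)$ halves and $4N(N^2+1)\le5N^3$.

Write $[a,b]$ for one half and $u$ for the velocity of $x$ on it. Put $e_*=\max_ie_i(a)$ and $\bar e_i=\sup_{[a,b]}e_i$. We claim that
\begin{equation}\label{eq:rec}
\bar e_i\le\max\Big(e_*,\ \bar e_{i-1}-\min_{[a,b]}g_{i-1}\Big)+\eta .
\end{equation}

Suppose first that $u_i\ge0$. By \eqref{eq:u} there is $j\ge i$ with $x_j=x_i$ on $[a,b]$ and $w_j^+=u_i$. Then $\xi_j(t)-\xi_j(a)\le u_i(t-a)+\eta$. Since $\xi_i\le\xi_j$, we get $e_i\le e_j\le e_*+\eta$.

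Suppose now that $u_i<0$, so that $w_i\le u_i$. Fix $t$. Let $s$ be the last time in $(a,t]$ at which an attempt of particle $i$ is refused, and let $s=a$ if there is none. Then
\[
\xi_i(t)-\xi_i(s)=A_i(t)-A_i(s)\le u_i(t-s)+\eta,
\]
so $e_i(t)\le e_i(s)+\eta$. If $s>a$, then $\xi_i(s)=\xi_{i-1}(s)$, and hence $e_i(s)=e_{i-1}(s)-g_{i-1}(s)$. This proves \eqref{eq:rec}.

Applying \eqref{eq:rec} $N$ times, once around the ring, gives
\[
\bar e_i\le\max\big(e_*+N\eta,\ \bar e_i+N\eta-\ell/(2N)\big).
\]
The second term is smaller than $\bar e_i$, so $\bar e_i\le e_*+N\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scaling}]
The jumps of $\sigma$ cut $[0,T]$ into $n$ intervals, with $\E n\le1+N\bar qT$. On an interval of length $r$, Doob's inequality gives $\E[\eta\mid\sigma]\le4\sqrt{Nh\bar vr}$. The square roots of the lengths sum to at most $\sqrt{nT}$. Summing Lemma~\ref{lem:path} over the intervals and using Jensen's inequality gives the result.
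\end{proof}

\begin{rem}\label{rem:general}
The proof uses only that the velocities are bounded, and that they are piecewise constant with $\E n<\infty$. It therefore covers infinite internal state spaces with bounded velocities and rates. It also covers the convention in which jumps of size $hv$ are attempted at rate $1/h$ and truncated at contact, with $\bar v^2$ in place of $\bar v$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The first bound follows from Proposition~\ref{prop:scaling}. For the second, put $\delta_k=\|g^h(kT_0)-g(kT_0)\|$. Let $\tilde g$ be the continuous process started from $g^h(kT_0)$ at time $kT_0$ and driven by the same $\sigma$. At time $(k+1)T_0$, its mean distance to $g^h$ is at most $C\sqrt h$. Its distance to $g$ is at most $\delta_k$ by Lemma~\ref{lem:comp}, and is zero on $\mathcal E_k$. Hence
\[
\E\delta_{k+1}\le(1-c_0)\E\delta_k+C\sqrt h,
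\]
and $\E\delta_k\le h+C\sqrt h/c_0$ for all $k$. Proposition~\ref{prop:scaling} covers the intermediate times.
\end{proof}

\subsection{Convergence of the discrete invariant measures}

The lower bound comes from clusters of particles with equal velocities. They are rigid in continuous space, while on the lattice they spread over a distance $\sqrt h$. This boundary layer is visible in the exact solution of \cite{SEB16}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The upper bound follows from point (1) by letting $t\to\infty$.

For the lower bound, put $\sigma^+=(s_+,\dots,s_+)$ and $c_1=\Pi(g^*,\sigma^+)>0$. Let $\operatorname{diam}g=\ell-g_N=x_N-x_1$. If $\kappa\sqrt h\le1$, the function
\[
F(g,\sigma)=(\kappa\sqrt h-\operatorname{diam}g)^+\,1_{\{\sigma=\sigma^+\}}
\]
is $1$-Lipschitz, and $\Pi(F)\ge c_1\kappa\sqrt h$.

Run the stationary discrete process for a time $r>0$ with $\bar vr<\ell/2$ and $N\bar qr\le c_1/4$. A tumble occurs with probability at most $c_1/4$. Condition on $\sigma=\sigma^+$ throughout $[0,r]$. If an attempt of particle $N$ is refused, then $\operatorname{diam}g^h(r)\ge\ell-A_1(r)$, which exceeds $\ell/2$ with probability tending to $1$ as $h\to0$. If none is refused, then
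\[
\operatorname{diam}g^h(r)\ge\max_{s\le r}\big[(A_N-A_1)(r)-(A_N-A_1)(s)\big].
\]
By Donsker's theorem, the right side divided by $\sqrt h$ converges in law to $\sqrt{2\bar vr}\,|\mathcal Z|$, with $\mathcal Z$ standard normal. Hence
\[
\limsup_{h\to0}\Pi_h\big(\operatorname{diam}g\le\kappa\sqrt h,\ \sigma=\sigma^+\big)\le c_1/4+\P\big(\sqrt{2\bar vr}\,|\mathcal Z|\le\kappa\big).
\]
Fix $\kappa$ so that this is at most $c_1/2$. Then $\Pi(F)-\Pi_h(F)\ge c_1\kappa\sqrt h/3$ for small $h$.
\end{proof}

\section{Mixing times}\label{sec:mixing}

Let $\bar d(t)=\sup_{z,z'}\tv{P_t(z,\cdot)-P_t(z',\cdot)}$. Recall from \cite[Chapter 4]{LP17} that $d\le\bar d\le2d$, that $\bar d$ is submultiplicative, and that $d(t+s)\le d(t)\bar d(s)$. Define the relaxation rate $\gamma=-\lim_{t\to\infty} t^{-1}\log d(t)$, and define $\gamma_{N,p}$ in the same way from $d_{N,p}$. On bounded measurable functions, $P_t-\Pi$ has norm $2d(t)$ and spectral radius $e^{-\gamma t}$. Hence for $\epsilon\le1/4$,
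\begin{equation}\label{eq:sandwich}
\frac{\log(1/\epsilon)}{2\gamma}\le\tmix(\epsilon)\le\lceil\log_2(1/\epsilon)\rceil\,\tmix(1/4).
\end{equation}

Multiplying all rates by a constant and dividing $\ell$ by it only changes the units. So we take $\omega=1$ and $\alpha=1$ from now on. The CITP is then a single mechanism, and the CFTP is a family indexed by $\beta$, with $1/D=1+1/\beta$. For this family,
\begin{equation}\label{eq:cftp}
\E\sigma_i(t)=\sigma_i(0)e^{-t},\qquad |\sigma_i|\text{ is a two-state chain with rates }1\text{ and }\beta .
\end{equation}
In particular, the law of $\sigma_i(t)$ converges to $\mu$ uniformly in $\beta$.

By a \emph{diffusive limit} we mean a sequence along which $\ell\to\infty$ and either the mechanism is fixed, or the process is the CFTP with $\beta$ varying arbitrarily. In the second case we pass to subsequences along which $\mu$ converges, and we do not distinguish $\mu$ from its limit. Let $P^\ell_t$ be the semigroup of $(g/\ell,\sigma)$ at time $t\ell^2/D$, and $\Pi^\ell$ its invariant law.

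\begin{thm}[Diffusive limit]\label{thm:diff}
In a diffusive limit, for every $t>0$,
\begin{equation}\label{eq:tvlimit}
\sup_{g,\sigma}\tv{P^\ell_t((g,\sigma),\cdot)-K_t(g,\cdot)\otimes\mu^{\otimes N}}\longrightarrow0 .
\end{equation}
Moreover $\Pi^\ell\to U\otimes\mu^{\otimes N}$ in total variation, and for every $\epsilon\in(0,1)$,
\[
\tmix(\epsilon)D/\ell^2\to\tau_{N,p}(\epsilon)\in(0,\infty),\qquad \gamma\ell^2/D\to\gamma_{N,p}\in(0,\infty).
\]
\end{thm}

We first treat bounded $\ell$. We then prove Theorem~\ref{thm:diff} and deduce Theorem~\ref{thm:main}(4). The last subsection, on pairs, is independent of these.

\subsection{Bounds in the persistent regime}

\begin{lem}\label{lem:persistent}
\begin{enumerate}[label={\normalfont(\roman*)}]
\item For all $\ell$ and $t$, $d(t)\ge\exp(-Nt\min q)$.
\item For $\ell\le\ell_0$, $\tmix(1/4)\le C$, where $C$ depends only on $N$, $\ell_0$ and the mechanism. For the CFTP, $\tmix(1/4)\le C(1+1/\beta)$, where $C$ depends only on $N$ and $\ell_0$.
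\end{enumerate}
\end{lem}

\begin{proof}
(i) Start all particles in a state that minimizes $q$, with gaps chosen so that the starting point is not an atom of $\Pi$. The process does not move until the first tumble.

(ii) For a fixed mechanism, use Proposition~\ref{prop:doeblin} with $\ell_0$ in place of $\ell$ in $T_0$. For the CFTP it suffices to reach one fixed state at a fixed time at most $C(1+1/\beta)$, with probability bounded below in terms of $N$ and $\ell_0$.

Let $\beta\ge1$. By \eqref{eq:cftp}, $\sigma(3)=(1,\dots,1,-1)$ with probability at least $5^{-N}$. With probability $e^{-N\ell_0}$ there is then no tumble for a time $\ell_0$, after which the gaps are $g^*$.

Let $\beta\le1$. By \eqref{eq:cftp}, $\sigma(3)=(0,\dots,0)$ with probability at least $5^{-N}$. Consider the next $N-1$ time windows of length $1/\beta+\ell_0+1$. In the $k$th window, require that particle $N-k$ start a run to the right within time $1/\beta$, that this run last between $\ell_0$ and $\ell_0+1$, and that no other run start. For each window this has probability at least $\frac12(1-e^{-1})^2e^{-\ell_0}e^{-N(\ell_0+2)}$. The particles then join particle $N$ one after another, and the final state is $(g^*,(0,\dots,0))$.
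\end{proof}

\subsection{Free motion and isolated collisions}

Define the rescaled paths
\[
B_i^\ell(t)=\frac1\ell\int_0^{t\ell^2/D}(v(\sigma_i)-m)\,ds,\qquad
X_i^\ell(t)=\frac{x_i(t\ell^2/D)-mt\ell^2/D}{\ell}.
\]

\begin{lem}\label{lem:free}
In a diffusive limit, for any initial internal state:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $B_i^\ell$ converges in law, locally uniformly, to $B_i$;
\item for $t>0$, the law of $(B_i^\ell(t),\sigma_i(t\ell^2/D))$ converges in total variation to $\mathcal N(0,2t)\otimes\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For a fixed mechanism this is the functional central limit theorem for finite chains. For the CFTP, the successive runs are i.i.d.\ symmetric exponential displacements of variance $2$, whatever $\beta$ is. A tumble and the following run last $1/D$ on average, with variance at most $1/D^2$. So the number of runs before time $t\ell^2/D$, divided by $\ell^2$, tends to $t$ in probability, locally uniformly in $t$ and uniformly in $\beta$. The longest of these runs is $o(\ell)$, and Donsker's theorem applies.

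(ii) By (i), $B_i^\ell(t)-B_i^\ell(t-1/\ell)\to0$ in probability. The chain $\sigma_i$ forgets its state over the corresponding time $\ell/D$. This gives weak convergence.

To strengthen it, fix states $s,s'$ with $v(s)\ne v(s')$, taking $\pm1$ for the CFTP. Let $E_j$ and $E_j'$ be the durations of the $j$th sojourns in $s$ and $s'$. Put $k=\lfloor c\ell^2\rfloor$. If $c$ is small, then with probability tending to $1$ the first $k$ sojourns of both kinds end before time $t\ell^2/D$. Condition on the jump chain, on the sums $E_j+E_j'$ for $j\le k$, and on all other holding times. These data determine whether that event occurs. When it does, they also determine $\sigma_i(t\ell^2/D)$ and
\[
\ell B_i^\ell(t)-(v(s)-v(s'))\sum_{j\le k}E_j .
\]

Conditionally, $E_1,\dots,E_k$ are independent, and $E_j$ has density proportional to $e^{-(q(s)-q(s'))y}$ on $(0,E_j+E_j')$. Their sum therefore has a log-concave density. By the law of large numbers, its conditional variance $V$ is at least $c'\ell^2$ with probability tending to $1$. For the CFTP, $c$ and $c'$ do not depend on $\beta$. A log-concave density of variance $V$ is unimodal and bounded by $V^{-1/2}$ \cite[Lemma 5.5]{LV07}. So a shift by $y$ changes it by at most $|y|V^{-1/2}$ in total variation.

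It follows that adding to $B_i^\ell(t)$ an independent uniform variable on $[-\eta,\eta]$ changes the joint law by at most $C\eta+o(1)$. The smoothed laws converge in total variation, by weak convergence and Scheff\'e's lemma. Now let $\eta\to0$.
\end{proof}

Next consider two particles alone on the line, with free velocities $w_k=v(\sigma_k)$. Their gap is $g(0)+I+\Lambda$, where $I=\int(w_2-w_1)$ and $\Lambda(t)=\max_{s\le t}(-g(0)-I(s))^+$. By the contact rule stated after \eqref{eq:push}, their displacements are $\int w_1-\Gamma$ and $\int w_2+\Lambda-\Gamma$, where
\[
\Gamma=\int f(\sigma)\,d\Lambda,\qquad f=\frac{w_1^+-w_2^+}{w_1-w_2}\in[0,1]\quad\text{on }\{w_1>w_2\}.
\]
Since $I$ has zero mean drift and $D>0$, we have $\Lambda(t)\to\infty$. Put $Y(\lambda)=\sigma(\inf\{t:\Lambda(t)>\lambda\})$. This is the classical time change of \cite{BRW80}. The gap vanishes at these times, so by the strong Markov property $Y$ is a Markov chain on the finite set $\{w_1>w_2\}$. It is irreducible, because $\sigma$ can go to any state of this set and stay there until the gap closes.

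\begin{lem}\label{lem:split}
Let $p$ be the mean of $f$ under the invariant law of $Y$. Then $p=1/2$ for symmetric mechanisms. In a diffusive limit, for every $T$,
\[
\frac1\ell\sup_{t\le T\ell^2/D}|\Gamma(t)-p\Lambda(t)|\to0
\]
in probability, uniformly in the initial gap and internal states.
\end{lem}

\begin{proof}
If $s\mapsto\check s$ is the involution of a symmetric mechanism, the map $(s_1,s_2)\mapsto(\check s_2,\check s_1)$ preserves $w_2-w_1$. It therefore preserves the dynamics of $Y$, and it turns $f$ into $1-f$. So $p=1/2$.

Fix a state $y^*$ of $Y$, and let $\lambda_0$ be its largest mean hitting time. Let $\psi(y)$ be the expected integral of $f(Y)-p$, from $y$, up to the hitting time of $y^*$. Then $|\psi|\le\lambda_0$, and
\[
\psi(Y(\lambda))-\psi(Y(0))+\int_0^\lambda(f(Y)-p)
\]
is a martingale. By Dynkin's formula for $\psi^2$, its second moment is at most $\lambda_0^2+2\lambda_0\lambda$. Doob's inequality gives, for every $R$,
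\[
\E\sup_{t:\,\Lambda(t)\le R\ell}|\Gamma(t)-p\Lambda(t)|\le C\big(\lambda_0+\sqrt{\lambda_0R\ell}\big).
\]
By Lemma~\ref{lem:free}(i), $\Lambda(T\ell^2/D)/\ell$ is tight, uniformly in the initial data. So it suffices that $\lambda_0$ stay bounded.

This needs proof only for the CFTP. Take $y^*=(1,0)$. At contact, a sojourn in $(1,-1)$ or $(0,-1)$ adds at most $1$ to $\Lambda$ on average. From $(1,-1)$, the next tumble leads to $y^*$ with probability $1/2$. From $(0,-1)$, two tumbles lead to $y^*$ through $(1,-1)$ or $(0,0)$, without loss of contact, with probability $\frac{\beta}{4(1+\beta)}+\frac1{4(1+\beta)}=\frac14$. Hence $\lambda_0\le8$.
\end{proof}

\subsection{The Brownian limit}

Start \eqref{eq:X} from a point with positive gaps. Until two gaps vanish at the same time, the equation is solved pathwise by applying one-dimensional Skorokhod reflection to one gap at a time. Modulo translations, $X$ is an obliquely reflected Brownian motion in a simplex. We use the following result of Williams \cite{Wil87}.

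\begin{quote}
Let a driftless Brownian motion in a simple convex polyhedron be reflected on the $i$th face in the direction $\mathbf n_i+\mathbf t_i$, where $\mathbf n_i$ is the inward unit normal and $\mathbf t_i\perp\mathbf n_i$. Suppose that $\mathbf n_i\cdot\mathbf t_j+\mathbf n_j\cdot\mathbf t_i=0$ for all $i,j$. Then the process started in the interior almost surely never hits the intersection of two faces, and Lebesgue measure is invariant.
\end{quote}

In our case $\mathbf n_i=(\mathbf e_{i+1}-\mathbf e_i)/\sqrt2$, and $\mathbf t_i$ is the projection of $(1-2p)(\mathbf e_i+\mathbf e_{i+1})/\sqrt2$ on the hyperplane of zero sum. With indices modulo $N$,
\[
\mathbf n_i\cdot\mathbf t_j=(\tfrac12-p)\big(1_{\{j=i+1\}}-1_{\{j=i-1\}}\big),
\]
which is antisymmetric. So $X$ is defined for all times, no two of its gaps vanish together, and $U$ is invariant for the gaps.

\begin{lem}\label{lem:weak}
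The process $X$ extends continuously to all starting points in $\Omega_1$. In a diffusive limit, if $X^\ell(0)\to X(0)$, then $(X^\ell,B^\ell)$ converges in law to $(X,B)$, locally uniformly.
\end{lem}

\begin{proof}
By Skorokhod's representation we may assume that $B^\ell\to B$ almost surely. Suppose first that $X(0)$ has positive gaps, and fix $T$ and $\delta$.

On the interval $J_k=[k\delta,(k+1)\delta]$, let $X^{\ell,k,i}$ start from $X^\ell(k\delta)$ and evolve with only the constraint between particles $i$ and $i+1$. Apply Lemma~\ref{lem:split} at time $k\delta$. It shows that $X^{\ell,k,i}$ differs by $o(1)$, in probability, from the path driven by $B^\ell$ in which gap $i$ is reflected at $0$ and the push is shared in the proportions $p$ and $1-p$. That path is a continuous function of its starting point and of $B^\ell$.

Consider the event that, on each $J_k$ with $k\delta\le T$, at most one gap of $X$ vanishes. Its probability tends to $1$ as $\delta\to0$. We argue by induction on $k$, with convergence in probability on this event. Suppose that $X^\ell(k\delta)\to X(k\delta)$, and let $i$ be such that all gaps of $X$ other than the $i$th stay positive on $J_k$. Then $X^{\ell,k,i}\to X$ uniformly on $J_k$. So the other gaps of $X^{\ell,k,i}$ stay positive with probability tending to $1$, and then $X^{\ell,k,i}=X^\ell$. This proves the convergence.

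By Lemma~\ref{lem:comp}, $X^\ell$ is a $1$-Lipschitz function of its starting point for the supremum norm. The limit inherits this property. Hence $X$ extends to starting points on the boundary, and so does the convergence.
\end{proof}

By continuity in the starting point, $K_t$ is a Feller semigroup on the closed simplex.

\begin{lem}\label{lem:positive}
For any starting point and any $t>0$, all gaps of $X(t)$ are almost surely positive.
\end{lem}

\begin{proof}
Property \eqref{eq:push} passes to the limit. Thus $X_i-B_i$ is nondecreasing while gap $i$ is positive, and nonincreasing while gap $i-1$ is positive.

Suppose that gap $j$ is positive on $[s,t]$, and let $o_k$ be the oscillation of $B_k$ on $[s,t]$. We claim that for $j<i<j+N$ and $r\in[s,t]$,
\[
X_i(r)-X_i(s)\le o_{j+1}+\dots+o_i .
\]
This is clear if gap $i-1$ does not vanish on $[s,r]$, and in particular for $i=j+1$. Otherwise let $r'\le r$ be its last zero. Then $X_i(r)\le X_{i-1}(r')+o_i$ and $X_{i-1}(s)\le X_i(s)$, so the claim follows by induction on $i$.

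Taking $i=j+N-1$ and using periodicity, we find that gap $j-1$ at time $t$ is at least
\[
B_j(t)-B_j(s)-\sum_{k\ne j}o_k ,
\]
where $k$ runs over the other residues modulo $N$. By scaling, this quantity is positive with a probability that is positive and independent of $s$. By Blumenthal's zero-one law, applied backwards from time $t$, it is almost surely positive for some $s$ arbitrarily close to $t$. Hence, almost surely, gap $j-1$ is positive at time $t$ whenever gap $j$ is. At least one gap is positive, so all are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
\underline{Convergence of the kernels.} Let the initial gaps $g^\ell$ converge to $g$, with arbitrary internal states. Let $\eta(\delta)$ be the probability that some gap of $X$ vanishes during $[t-\delta,t]$. By Lemma~\ref{lem:positive}, $\eta(\delta)\to0$ as $\delta\to0$. Let $\mathcal N_\delta$ be the law of $(B_{i+1}(\delta)-B_i(\delta))_{i\le N}$, a nondegenerate Gaussian on the hyperplane of zero sum. The motion is free while no gap vanishes, so
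\[
\tv{K_t(g,\cdot)-K_{t-\delta}(g,\cdot)*\mathcal N_\delta}\le\eta(\delta).
\]
By Lemma~\ref{lem:weak}, some gap of $X^\ell$ vanishes during $[t-\delta,t]$ with probability at most $\eta(\delta)+o(1)$. Let $\nu_\ell$ be the law of the gaps of $X^\ell(t-\delta)$. The Markov property and Lemma~\ref{lem:free}(ii) give
\[
\tv{P_t^\ell((g^\ell,\sigma),\cdot)-(\nu_\ell*\mathcal N_\delta)\otimes\mu^{\otimes N}}\le\eta(\delta)+o(1).
\]
Now $\nu_\ell\to K_{t-\delta}(g,\cdot)$ weakly, and convolution with $\mathcal N_\delta$ turns this into convergence in total variation. Letting $\delta\to0$, we get $P_t^\ell((g^\ell,\sigma),\cdot)\to K_t(g,\cdot)\otimes\mu^{\otimes N}$ in total variation.

This holds for every convergent sequence $g^\ell$ in the compact set $\Delta_1$. Therefore $g\mapsto K_t(g,\cdot)$ is continuous in total variation, and \eqref{eq:tvlimit} holds.

\underline{Mixing of the limit.} From an interior point, $K_t$ dominates the heat kernel killed at the boundary, which is positive. By Lemma~\ref{lem:positive} at time $t/2$, it follows that $U\ll K_t(g,\cdot)$ for every $g$. So any two of these laws are at distance less than $1$. By continuity and compactness, the supremum of these distances is less than $1$ for every $t>0$. Thus $d_{N,p}$ decays exponentially, and it is strictly decreasing while it is positive. It tends to $1$ as $t\to0$, by continuity of the paths. Hence $\gamma_{N,p}>0$ and $0<\tau_{N,p}(\epsilon)<\infty$. Lemma~\ref{lem:finite} in the appendix shows that $\gamma_{N,p}<\infty$.

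\underline{Consequences.} Since $\Pi^\ell=\Pi^\ell P^\ell_t$, \eqref{eq:tvlimit} gives
\[
\limsup\tv{\Pi^\ell-U\otimes\mu^{\otimes N}}\le d_{N,p}(t)\qquad\text{for all }t,
\]
so this distance tends to $0$. Therefore $d(t\ell^2/D)\to d_{N,p}(t)$. As $d_{N,p}$ is strictly decreasing, the mixing times converge.

Finally, $P_1^\ell-\Pi^\ell$ converges in operator norm to $(K_1-U)\otimes\mu^{\otimes N}$. This operator is compact, by continuity in total variation and the Arzel\`a--Ascoli theorem. The spectral radius is continuous at every compact operator \cite{New51}. Hence $e^{-\gamma\ell^2/D}\to e^{-\gamma_{N,p}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Point (c) is part of Theorem~\ref{thm:diff}, and point (d) is proved in the appendix. Theorem~\ref{thm:diff} also gives an $\ell_0$, independent of $\beta$ for the CFTP, such that for $\ell\ge\ell_0$,
\[
\tmix(1/4)\le2\tau_{N,p}(1/4)\,\ell^2/D,\qquad\gamma\le2\gamma_{N,p}D/\ell^2 .
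\]
For $\ell\le\ell_0$, Lemma~\ref{lem:persistent} bounds $\tmix(1/4)$ and gives $\gamma\le N\min q$. For the CFTP, $\min q=\min(1,\beta)\le2/(1+1/\beta)$. Points (a) and (b) now follow from \eqref{eq:sandwich}. For $\epsilon>1/4$, the upper bound follows by monotonicity, and the lower bound from (c) and Lemma~\ref{lem:persistent}(i).
\end{proof}

\subsection{Absolute constants for a pair}

Let $N=2$ and write $g$ for $g_1$. Let $R[a,b]=\max_{[a,b]}I-\min_{[a,b]}I$ and $\theta=\inf\{t:R[0,t]\ge\ell\}$, so that $\bar\theta=\E\theta$ for stationary $\sigma$. Up to time $\theta$, the gaps started from $0$ and from $\ell$ are
\[
g^0(t)=I(t)-\min_{[0,t]}I,\qquad g^\ell(t)=\ell+I(t)-\max_{[0,t]}I .
\]
They meet at time $\theta$, and every other trajectory lies between them. The upper bound below is the coupling argument of \cite{GHM}. For the lower bound we show that the process cannot mix long before this coupling succeeds.

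\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
\underline{Upper bound.} Couple any copy with a stationary one. For any $t>3t_\sigma$, their internal states can be made to agree from time $t$ on with probability at least $7/8$. By Markov's inequality, the stationary copy has $R[t,t+8\bar\theta]\ge\ell$ with probability at least $7/8$. On both events the copies have met, so $d(t+8\bar\theta)\le1/4$.

\underline{Lower bound.} By projection, $t_\sigma\le\tmix(1/4)$. Put $t=16\,\tmix(1/4)$, so that $\bar d(t)\le2^{-15}<10^{-4}$. We claim that for stationary $\sigma$,
\begin{equation}\label{eq:claim}
\P(\theta\le2t)\ge10^{-3}.
\end{equation}
Suppose not, and put $\rho_k=(\ell-R[(k-1)t,kt])^+$. Consider the open intervals
\[
G=(g^0(t),g^\ell(t)),\qquad H=\{y:\ 0<y+I(s)-I(t)<\ell\text{ for all }s\in[t,2t]\}.
\]
They have lengths $\rho_1$ and $\rho_2$, and they are independent given $\sigma(t)$. If $\theta>2t$, some path $y_0+I$ stays in $(0,\ell)$ during $[0,2t]$, and its value at time $t$ lies in $G\cap H$. So $\P(G\cap H=\emptyset)<10^{-3}$.

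Given $\sigma(t)$, take ten independent copies $G_j=(a_j,b_j)$ of $G$, independent of $H$. For every $y$,
\[
\P(a_1\le y<b_1\mid\sigma(t))=\P(g^0(t)\le y\mid\sigma(t))-\P(g^\ell(t)\le y\mid\sigma(t)).
\]
This is at most the total variation distance between the two conditional laws, whose mean is at most $\bar d(t)$. If $G_1$ meets $G_2$, then $a_1\le a_2<b_1$ or $a_2\le a_1<b_2$. Hence $\P(G_1\cap G_2\ne\emptyset)\le2\cdot10^{-4}$.

So with probability at least $1-45\cdot2\cdot10^{-4}-10\cdot10^{-3}>0.98$, the ten intervals are disjoint and all meet $H$. The eight middle ones then lie inside $H$ and are strictly shorter than $H$. By exchangeability, $\P(\rho_1<\rho_2)\ge0.8\cdot0.98=0.784$. By stationarity the same holds for $\P(\rho_2<\rho_3)$, so $\P(\rho_1<\rho_3)\ge0.568$.

On the other hand, given the past at time $t$, the law of $\sigma(2t)$ is within $10^{-4}$ of stationarity. So the law of $(\rho_1,\rho_3)$ is within $10^{-4}$ of that of an i.i.d.\ pair, and $\P(\rho_1<\rho_3)\le0.5001$. This contradiction proves \eqref{eq:claim}.

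It follows that $\P(R[t,3t]\ge\ell)\ge9\cdot10^{-4}$ from any initial internal state. Repeating over blocks of length $3t$ gives $\bar\theta\le3t/(9\cdot10^{-4})<54000\,\tmix(1/4)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BRW80} M.~T. Barlow, L.~C.~G. Rogers and D.~Williams. Wiener--Hopf factorization for matrices. \emph{S\'eminaire de Probabilit\'es XIV}, Lecture Notes in Math. 784, 324--331, 1980.
\bibitem{Dav89} E.~B. Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.
\bibitem{EGHLM} A.~Eberle, A.~Guillin, L.~Hahn, F.~L\"orler and M.~Michel. Convergence of non-reversible Markov processes via lifting and flow Poincar\'e inequality. arXiv:2503.04238.
\bibitem{GHM} A.~Guillin, L.~Hahn and M.~Michel. Long-time analysis of a pair of on-lattice and continuous run-and-tumble particles with jamming interactions. arXiv:2411.13964.
\bibitem{Hahn25} L.~Hahn. Steady state and mixing of two run-and-tumble particles interacting through jamming and attractive forces. arXiv:2501.11379.
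\bibitem{HGM23} L.~Hahn, A.~Guillin and M.~Michel. Jamming pair of general run-and-tumble particles: exact results, symmetries and steady-state universality classes. arXiv:2306.00831.
\bibitem{HGM25} L.~Hahn, A.~Guillin and M.~Michel. Activity-driven clustering and many-body steady state of jamming run-and-tumble particles. arXiv:2509.08945.
\bibitem{KPS16} I.~Karatzas, S.~Pal and M.~Shkolnikov. Systems of Brownian particles with asymmetric collisions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52:323--354, 2016.
\bibitem{Lac16} H.~Lacoin. The cutoff profile for the simple exclusion process on the circle. \emph{Ann. Probab.} 44:3399--3430, 2016.
\bibitem{LP17} D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.
\bibitem{LV07} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30:307--358, 2007.
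\bibitem{MBE19} E.~Mallmin, R.~A. Blythe and M.~R. Evans. Exact spectral solution of two interacting run-and-tumble particles on a ring lattice. \emph{J. Stat. Mech.} 013204, 2019.
\bibitem{New51} J.~D. Newburgh. The variation of spectra. \emph{Duke Math. J.} 18:165--176, 1951.
\bibitem{Sim05} B.~Simon. \emph{Trace Ideals and Their Applications}, second edition. American Mathematical Society, 2005.
\bibitem{SEB16} A.~B. Slowman, M.~R. Evans and R.~A. Blythe. Jamming and attraction of interacting run-and-tumble random walkers. \emph{Phys. Rev. Lett.} 116:218101, 2016.
\bibitem{SEB17} A.~B. Slowman, M.~R. Evans and R.~A. Blythe. Exact solution of two interacting run-and-tumble random walkers with finite tumble duration. \emph{J. Phys. A} 50:375601, 2017.
\bibitem{Wil87} R.~J. Williams. Reflected Brownian motion with skew symmetric data in a polyhedral domain. \emph{Probab. Theory Related Fields} 75:459--485, 1987.
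\end{thebibliography}

\appendix

\section{Relaxation of the Brownian system}

\subsection{Finiteness of the relaxation rate}

\begin{lem}\label{lem:finite}
For all $N\ge2$ and $p\in[0,1]$, one has $\gamma_{N,p}<\infty$.
\end{lem}

\begin{proof}
We identify $\Delta_1$ with the zero-sum section of $\Omega_1$ and take norms with respect to $U$. Let $f$ be continuous and $f_t=K_tf$. In the interior, $f_t$ solves the heat equation. Along the gap process, $f_{t-r}$ is a bounded martingale, and its bracket grows at rate $2|\nabla f_{t-r}|^2$ while the process is in the interior. Starting from $U$, we obtain
\[
\|f_t\|_2^2+2\int_s^t\|\nabla f_r\|_2^2\,dr\le\|f_s\|_2^2,\qquad\|f_t\|_1\le\|f\|_1 .
\]
Nash's inequality on the simplex and the usual argument \cite[Section 2.4]{Dav89} now show that $K_t$ is bounded from $L^1$ to $L^2$ for $t>0$. So $K_t$ is Hilbert--Schmidt, with some kernel $k_t$.

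This kernel dominates the symmetric Dirichlet heat kernel $k_t^0$. Therefore
\[
\operatorname{Tr}K_{2t}=\iint k_t(y,z)k_t(z,y)\,U(dy)\,U(dz)\ge\iint k_t^0(y,z)^2\,U(dy)\,U(dz),
\]
and the right side tends to $\infty$ as $t\to0$. For small $t$ the trace of $K_{2t}-U$ is thus positive. By Lidskii's theorem, the trace is the sum of the eigenvalues \cite[Chapter 3]{Sim05}, so $K_{2t}-U$ has a nonzero eigenvalue on $L^2$. Interpolation between $L^1$ and $L^\infty$ gives $\|K_s-U\|_{2\to2}^2\le4d_{N,p}(s)$. Hence $d_{N,p}$ decays at most exponentially.
\end{proof}

\subsection{Symmetric collisions}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4d)]
For $N=2$ the gap is a reflected Brownian motion on $[0,1]$ with generator $2\partial_y^2$, whatever $p$ is. Unfolded on $\R/2\Z$, its law is the average of two translates of a wrapped Gaussian. By convexity the distance to uniformity is largest when it starts from an endpoint. The cosine expansion then gives the formula for $d_{2,p}$.

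Now let $p=1/2$, so that the reflection is normal. The reflections in the faces of $\Omega_1$ generate the group of coordinate permutations and of translations by integer vectors of zero sum. The set $\Omega_1$ is a fundamental domain for this group. By Tanaka's formula, applied at one face at a time, $X$ has the law of $X(0)+B$ folded into $\Omega_1$.

The gaps are therefore a function of a Brownian motion on the torus $\mathbb H/(\mathbb H\cap\Z^N)$, where $\mathbb H$ is the hyperplane of zero sum. This function maps Haar measure to $U$. The characters of the torus are indexed by the vectors $\zeta=k-\bar k\mathbf 1$, where $k\in\Z^N$ and $\bar k=N^{-1}\sum k_j$. By Cauchy--Schwarz and Parseval,
\[
4d_{N,1/2}(t)^2\le\sum_{\zeta\ne0}e^{-8\pi^2t|\zeta|^2}.
\]
For each $\zeta$ choose $k$ with $|\bar k|\le1/2$. Since $N|\bar k|\le|k|^2$, we have $|\zeta|^2=|k|^2-N\bar k^2\ge(1-|\bar k|)|k|^2$.

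Take $8\pi^2t=(1+\delta)\log N$ with $\delta\in(0,1)$. The terms with $|\bar k|\le\delta/4$ sum to at most
\[
\Big(\sum_{j\in\Z}N^{-(1+\delta/2)j^2}\Big)^N-1 .
\]
The other terms have $|k|^2\ge\delta N/4$ and $|\zeta|^2\ge|k|^2/2$, so they sum to at most
\[
N^{-\delta N/16}\Big(\sum_{j\in\Z}N^{-j^2/4}\Big)^N .
\]
Both bounds tend to $0$ as $N\to\infty$, and so does $d_{N,1/2}(t)$.

Take instead $8\pi^2t=(1-\delta)\log N$, and start all particles at $0$. The statistic $\Phi=|\sum_{j=1}^Ne^{2\pi\mathrm iX_j}|$ depends only on the gaps and is unchanged by folding. Under $U$ its second moment is $N$, by orthogonality of characters. At time $t$ it is at least $\sum_j\cos(2\pi B_j(t))$, which has mean $Ne^{-4\pi^2t}=N^{(1+\delta)/2}$ and variance at most $N$. By Chebyshev's inequality, the event $\{\Phi\ge\frac12N^{(1+\delta)/2}\}$ has probability tending to $1$ at time $t$, and tending to $0$ under $U$. Hence $d_{N,1/2}(t)\to1$.
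\end{proof}

\end{document}
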